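\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\var}{Var}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\avar}{\mathbb{V}_{\!\Delta}}
\newcommand{\lowV}{\underline{\mathbb{V}}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}{\perp\!\!\!\perp}
\newcommand{\given}{\,|\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
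\newtheorem{asm}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Adjustment among all valid descriptions]{Efficient adjustment among
all valid descriptions:\\ Optimality and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A treatment effect can often be identified by adjusting for any of several
descriptions of the covariates, and the choice determines the asymptotic
variance. Christgau, Lundborg and Hansen proved that the minimal description
that is sufficient for the outcome is the most efficient of the
\emph{sufficient} descriptions. We prove that, for adjusted means, it is the
most efficient of all \emph{valid} descriptions. This requires a richness
condition on the outcome model, which logistic regression already satisfies,
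and only positivity for treatment and covariates.

For the average treatment effect the same statement is false, and we determine
by how much. If the propensity score lies in $[\eta,1-\eta]$, a valid
description can lower the variance by at most $(1-2\eta)^2$ times the variance
of the conditional effect, and this constant is attained. In graphical models
with finitely many covariate values no gain is possible, so the optimal
adjustment set is optimal among all valid functions of the covariates. For
models that restrict only the outcome mean, we give a sharp lower bound for
valid adjustment, characterize when an optimal description exists, and compute
the semiparametric efficiency bound.
\end{abstract}

\maketitle

\section{Introduction}

Estimation of an average treatment effect (ATE) from observational data calls
for adjustment for confounding, and there is usually a choice of what to adjust
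for. Many summaries of the pre-treatment covariates $\bW$ may identify the same
effect, while the estimators built on them have very different variances. A
theory of efficient adjustment should single out the best of the summaries that
are valid.

For subsets of the covariates in a causal graphical model, such a theory exists.
\citet{henckel2022} and \citet{rotnitzky2020} showed that one adjustment set,
which can be read off the graph, is at least as efficient as every valid
adjustment set under every distribution in the model.

\citet{christgau2024} dispensed with the graph. They adjust for arbitrary
sub-$\sigma$-algebras of $\sigma(\bW)$, called descriptions, and they identify
the smallest description $\cQ_P$ that determines the conditional distribution of
the outcome. Their main efficiency result, Theorem~3.3, states that $\cQ_P$ has
the smallest asymptotic variance among the descriptions that contain it. The
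gain in generality thus comes with a weaker conclusion. The graphical theorem
covers every valid competitor, whereas theirs does not cover a competitor that
omits any part of the outcome information.

In this paper we compare $\cQ_P$ with all valid descriptions. Our main result,
Theorem~\ref{thm:main}, is an exact variance formula for every description whose
inverse propensity weights balance $\cQ_P$. It contains the earlier formula as a
special case, and in a rich outcome model every valid description is covered by
it. We deduce that $\cQ_P$ is optimal for each adjusted mean. For the ATE a new
phenomenon appears: a valid description can beat $\cQ_P$, and we find the sharp
bound on its advantage. We then show that the phenomenon is absent from discrete
graphical models, and we determine what replaces optimality when the model
restricts only the conditional mean of the outcome.

\subsection{Setup}
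Let $(T,\bW,Y)$ be the coordinate variables on
$\bT\times\mathbb{W}\times\real$, where $\bT$ is a finite set of at least two
treatment levels and $\mathbb{W}$ is any measurable space. A model $\cP$ is a
set of distributions on this space, and we call the marginal distribution of
$(T,\bW)$ the \emph{design}. When $P\in\cP$ is fixed we drop it from the
notation, and equalities, measurability and inclusions of $\sigma$-algebras are
then understood up to $P$-null sets. Write $I_t=\one(T=t)$ and
\[
 e_t=\pr(T=t\given\bW),\qquad g_t=\ex[Y\given T=t,\bW],\qquad
 \sigma_t^2=\var(Y\given T=t,\bW).
\]
The following is in force throughout.

\begin{asm}\label{asm:basic}
For all $P\in\cP$ and $t\in\bT$ we have $0<e_t<1$ almost surely and
$\ex[g_t^2+\sigma_t^2]<\infty$.
\end{asm}

The moment condition is necessary for adjustment for $\cQ_P$ to give finite
asymptotic variances at all treatment levels. Our targets are the adjusted means
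$\mu_t=\ex[g_t]$ and, for fixed real coefficients $(c_t)_{t\in\bT}$, the
contrasts
\[
 \Delta=\sum_{t\in\bT}c_t\mu_t=\ex[\tau],\qquad\text{where}\qquad
 \tau=\sum_{t\in\bT}c_tg_t .
\]
For $\bT=\{0,1\}$ and $\Delta=\mu_1-\mu_0$, the usual causal assumptions make
$\Delta$ the ATE and $\tau$ the conditional treatment effect. No result below
depends on that interpretation.

\subsection{Relations to existing literature}
The closest work is \citet{christgau2024}, whose framework we adopt.
\citet{waagepetersen2026} extended its efficiency theorem to general linear
functionals of a regression function. They also observed that only the
conditional mean and variance of the outcome need to be preserved, and we use
this observation. Their Theorems~6 and~8 compare the full covariate with a
representation that preserves either these two moments or the Riesz representer.
The descriptions we allow need preserve neither. \citet{clivio2026} study valid
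representations, under the name deconfounding scores, for the effect on the
treated. For Gaussian covariates and generalized linear models they show that
the prognostic score minimizes an overlap divergence within a family of linear
scores. Our results concern the asymptotic variance itself, for arbitrary
covariates and descriptions.

The proofs of \citet{henckel2022} and \citet{rotnitzky2020} first add precision
variables to a valid set and then delete instruments; see \citet{hahn2004} for
related earlier results. The first step needs a conditional independence that
validity does not imply outside graphical models, so our comparison has to be
made directly. Recently, \citet{okubo2026} showed that graphical optimality
fails for the effect on the treated. The failure we find is for the ATE itself
and has a different cause.

Several of our tools are borrowed. Balance goes back to \citet{rosenbaum1983}.
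The principles that unbiasedness over an outcome class amounts to balancing that
class, and that one should use the least dispersed balancing weights, are
familiar from \citet{zubizarreta2015} and \citet{brunssmith2022}. They account
for one of the two terms in our variance formula; the analysis of the other term
is the new step. Factoring multilinear polynomials to study independence under
all product distributions is an idea of \citet{miklau2007}, of which we need a
conditional version. Our efficiency bounds take up a question left open in
Section~A of \citet{christgau2024}, using the calculus for moment restrictions
\citep{chamberlain1987,ai2012}. We do not study the error from learning a
representation, for which see \citet{vanderlaan2023} and \citet{aradillas2026}.

\subsection{Organization of the paper}
Section~\ref{sec:balance} relates validity to balance.
Section~\ref{sec:efficiency} contains the main theorem and its consequences for
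general and graphical models. Section~\ref{sec:mean} treats models that restrict
only the outcome mean, and Section~\ref{sec:discussion} lists what remains open.
The efficiency bounds and the proofs are in the supplement.

\section{Generalized validity concepts}\label{sec:balance}

We first recall the terminology of \citet{christgau2024}.

\begin{dfn}
A \emph{description} is a $\sigma$-algebra $\cZ\subseteq\sigma(\bW)$. We put
\[
 \pi_t(\cZ)=\pr(T=t\given\cZ),\qquad
 b_t(\cZ)=\frac{\ex[I_tY\given\cZ]}{\pi_t(\cZ)},\qquad
 \mu_t(\cZ)=\ex[b_t(\cZ)].
\]
The description is \emph{$P$-valid} if $\mu_t(\cZ)=\mu_t$ for all $t$. It is
\emph{$P$-OMS} (outcome mean sufficient) if $b_t(\cZ)=g_t$ for all $t$, and
\emph{$P$-ODS} (outcome distribution sufficient) if $Y\ind\bW\given T,\cZ$.
The prefix $\cP$ means that the property holds for all $P\in\cP$.
\end{dfn}

A random variable in place of $\cZ$ stands for the $\sigma$-algebra it
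generates. Let $\cR_P=\sigma(g_t:t\in\bT)$, let $\cQ_P$ be generated by the
variables $\pr(Y\le y\given T=t,\bW)$ for $y\in\real$ and $t\in\bT$, and let
$\cQ=\bigvee_{P\in\cP}\cQ_P$. A description is $P$-OMS exactly when it contains
$\cR_P$, and it is $P$-ODS exactly when it contains $\cQ_P$
\citep[Theorem~3.3(i,ii)]{christgau2024}.

The inverse propensity weight $\alpha_t(\cZ)=I_t/\pi_t(\cZ)$ satisfies
$\ex[\alpha_t(\cZ)\given\cZ]=1$. If $\alpha_t(\cZ)g_t$ is integrable, or if
$g_t$ is bounded below, then
\begin{equation}\label{eq:ipw}
 b_t(\cZ)=\ex[\alpha_t(\cZ)g_t\given\cZ],\qquad
 \mu_t(\cZ)=\ex[\alpha_t(\cZ)g_t].
\end{equation}
Validity therefore says that weighting preserves the mean of $g_t$. This
suggests the following notion, which depends only on the design.

\begin{dfn}
Let $\cZ$ and $\cG$ be descriptions. We say that $\cZ$ \emph{balances} $\cG$ at
level $t$ if $\ex[\alpha_t(\cZ)\given\cG]=1$. It \emph{balances} $\cG$ if this
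holds at every level.
\end{dfn}

Validity forces balance once the model contains enough regression functions. Let
$\mathcal{B}_t(P)$ consist of those regressions $b_t(\bW;P')$ that are bounded
below, where $P'$ ranges over the members of $\cP$ with the same design as $P$.

\begin{dfn}
The model $\cP$ is \emph{rich} for $\cG$ at $P$ if, for each $t$, the means of
the functions in $\mathcal{B}_t(P)$ determine the distribution on $\cG$. That is,
if $a\ge0$, $\ex[a]=1$ and $\ex[ag]=\ex[g]$ for all $g\in\mathcal{B}_t(P)$, then
$\ex[a\given\cG]=1$. The model is \emph{stable under reweighting} if
$u(\bW)\cdot P\in\cP$ whenever $P\in\cP$ and $u(\bW)$ is a probability density
with respect to $P$ that is bounded away from $0$ and $\infty$.
\end{dfn}

\begin{prop}\label{prop:balance}
Fix $P\in\cP$ and let $\cZ$ and $\cG$ be descriptions.
\begin{enumerate}
\item[(i)] If $T\ind\cG\given\cZ$, in particular if $\cG\subseteq\cZ$, then
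$\cZ$ balances $\cG$.
\item[(ii)] If $\cZ$ balances $\cG$ and $\cG$ is $P$-OMS, then $\cZ$ is
$P$-valid.
\item[(iii)] If $\cZ$ is $\cP$-valid and $\cP$ is rich for $\cG$ at $P$, then
$\cZ$ balances $\cG$.
\item[(iv)] If, in \textup{(iii)}, $\cP$ is also stable under reweighting, then
$T\ind\cG\given\cZ$.
\end{enumerate}
\end{prop}

\begin{exm}[Rich models]\label{ex:rich}
Let $\bX=\phi(\bW)\in\real^d$. The model is rich for $\sigma(\bX)$, and hence
for any smaller description, if each $\mathcal{B}_t(P)$ contains one of the
following families.
\begin{itemize}
\item All $h(\bX)$ with $h$ smooth and compactly supported. This covers
nonparametric regression on a representation. It covers index models with
unknown link, with $\bX$ the index under $P$. It also covers graphical models in
which $Y$ has no children, with $\bX$ the covariates that are parents of $Y$.
\item All $\exp(\theta^\top\bX)$ with $\theta$ in a non-empty open set, by
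uniqueness of Laplace transforms.
\item All $\operatorname{expit}(s+\theta^\top\bX)$ with
$(s,\theta)\in\real^{1+d}$. As a function of $s$, the mean is the distribution
function of $L-\theta^\top\bX$ for an independent logistic variable $L$. The
characteristic function of $L$ has no zeros, so the means determine the law of
every $\theta^\top\bX$, and hence that of $\bX$.
\end{itemize}
In each case the set of designs is arbitrary. It may be given by a graph, be
parametric, or consist of a single known design.
\end{exm}

\section{Estimation efficiency among valid descriptions}\label{sec:efficiency}

Under the usual rate conditions, a doubly robust estimator that adjusts for
$\cZ$ has influence function
\[
 \psi_t(\cZ)=b_t(\cZ)+\alpha_t(\cZ)\,(Y-b_t(\cZ))-\mu_t(\cZ),
\]
see \citet{hahn1998} and \citet{chernozhukov2018}. Put
$\psi_\Delta(\cZ)=\sum_tc_t\psi_t(\cZ)$. As in the earlier work, we compare
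descriptions through the asymptotic variances
\[
 \bV_t(\cZ)=\ex[\psi_t(\cZ)^2],\qquad \avar(\cZ)=\ex[\psi_\Delta(\cZ)^2],
\]
which we allow to be infinite.

Suppose that $\mu_t(\cZ)=\mu_t$ whenever $c_t\ne0$, and write
$d_t=g_t-b_t(\cZ)$. Given $(T,\bW)$, the variable $\psi_\Delta(\cZ)$ has mean
\[
 S=\sum_{t\in\bT}c_t\big(b_t(\cZ)+\alpha_t(\cZ)d_t\big)-\Delta
\]
and variance $\sum_tc_t^2\alpha_t(\cZ)^2\sigma_t^2$. With
$H_\Delta(\cZ)=\ex[S^2]-\var(\tau)$ we thus have
\begin{equation}\label{eq:decomp}
 \avar(\cZ)=\var(\tau)+H_\Delta(\cZ)
 +\sum_{t\in\bT}c_t^2\,\ex[\alpha_t(\cZ)^2\sigma_t^2].
\end{equation}
We write $H_t$ for $H_\Delta$ when $\Delta=\mu_t$.

The term $H_\Delta$ vanishes for sufficient descriptions, so it plays no role in
the theorem of \citet{christgau2024}. In general its sign is not evident,
because $\tau-\Delta$ need not be a conditional expectation of $S$. For a single
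adjusted mean the sign follows from the fact that a non-zero inverse propensity
weight exceeds one.

\begin{lem}[Omission of outcome information]\label{lem:omission}
If $g_t$ is $\cG$-measurable and $\cZ$ balances $\cG$ at level $t$, then
$\mu_t(\cZ)=\mu_t$ and
\[
 H_t(\cZ)=\ex\big[\alpha_t(\cZ)\,(\alpha_t(\cZ)-1)\,d_t^2\big]\ge0,
\]
with equality if and only if $b_t(\cZ)=g_t$.
\end{lem}

The next theorem is the main result of the paper.

\begin{thm}\label{thm:main}
Fix $P\in\cP$. Let $\cG$ be a description such that all $g_t$ and $\sigma_t^2$
are $\cG$-measurable, for instance $\cQ_P$ or $\cQ$. If $\cZ$ is any description
that balances $\cG$, then for every contrast
\begin{equation}\label{eq:main}
 \avar(\cZ)=\avar(\cG)+\sum_{t\in\bT}c_t^2D_t+H_\Delta(\cZ),\qquad
 D_t=\ex\big[\sigma_t^2(\alpha_t(\cZ)-\alpha_t(\cG))^2\big].
\end{equation}
Moreover, the following hold.
\begin{enumerate}
\item[(i)] For each $t$ we have $\bV_t(\cZ)\ge\bV_t(\cG)$, and this needs the
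hypotheses at level $t$ only. If $\bV_t(\cG)<\infty$ and $\sigma_t^2>0$, equality
holds if and only if $b_t(\cZ)=g_t$ and $\pi_t(\cZ)=\pi_t(\cG)$.
\item[(ii)] If $\cZ$ is $P$-OMS, then $H_\Delta(\cZ)=0$. If $\tau$ is constant,
or if $T\ind\cR_P\given\cZ$, then $H_\Delta(\cZ)\ge0$.
\item[(iii)] Suppose that $e_t\ge\eta>0$ for all $t$. Then
$H_\Delta(\cZ)\ge-(1-\eta)\var(\tau)$. If the treatment is binary, then
$H_\Delta(\cZ)\ge-(1-2\eta)^2\var(\tau)$, and hence
\begin{equation}\label{eq:sharp}
 \avar(\cZ)\ \ge\ \avar(\cG)-(1-2\eta)^2\var(\tau)\ \ge\
 4\eta(1-\eta)\,\avar(\cG).
\end{equation}
For the ATE, both constants in \eqref{eq:sharp} are best possible for every
$\eta\in(0,\tfrac12]$.
\end{enumerate}
\end{thm}

Take $\cG=\cQ_P$ and let $\cZ$ be $P$-ODS. Then $\cZ$ balances $\cG$ and
$H_\Delta(\cZ)=0$, so \eqref{eq:main} reduces to Theorem~3.3(iii) of
\citet{christgau2024}. The argument by supplementation and deletion reaches
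further, namely to the case $T\ind\cG\given\cZ$. Parts (i) and (iii) require no
conditional independence at all, and this is what lets us pass to all valid
descriptions.

\begin{cor}\label{cor:model}
If $\cP$ is rich for $\cQ_P$ at $P$, then Theorem~\ref{thm:main} holds with
$\cG=\cQ_P$ for every $\cP$-valid description $\cZ$. If $\cP$ is rich for $\cQ$
at every $P$, then
\[
 \bV_t(\cQ;P)=\min\{\bV_t(\cZ;P):\cZ\text{ is $\cP$-valid}\}
 \qquad\text{for all }P\in\cP,\ t\in\bT.
\]
In that case the same identity holds for $\avar$ at every $P$ under which $\tau$
is constant, and at every $P$ if $\cP$ is stable under reweighting.
\end{cor}

With additive noise no model is needed. It suffices that $\cZ$ reproduces the
adjusted distribution of the outcome under the single distribution $P$.

\begin{cor}\label{cor:fixed}
Suppose that $Y=g_T+\varepsilon$, where $\varepsilon\ind(T,\bW)$ has a
characteristic function that is non-zero on a dense set. Fix $t$, and let $\cZ$
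be a description with
\[
 \ex[\pr(Y\le y\given T=t,\cZ)]=\ex[\pr(Y\le y\given T=t,\bW)],
 \qquad y\in\real .
\]
Then $\bV_t(\cZ)\ge\bV_t(\sigma(g_t))$.
\end{cor}

\begin{rmk}\label{rmk:imbalance}
Validity for the mean under one distribution is not enough, as
Example~\ref{ex:instrument} below and Example~3.10 of \citet{christgau2024}
show. The obstruction is a single number. Let $\cG$ be as in
Theorem~\ref{thm:main}, let $e_t$ be bounded away from zero, and put
$\chi_t=(g_t-\mu_t)^2+2\sigma_t^2/\pi_t(\cG)$. Then every $P$-valid description
satisfies, with $\alpha=\alpha_t(\cZ)$,
\begin{equation}\label{eq:imbalance}
 \bV_t(\cZ)-\bV_t(\cG)
 =D_t+\ex[\alpha(\alpha-1)d_t^2]+\ex[(\alpha-1)\chi_t].
\end{equation}
A valid description can therefore beat $\cG$ only if it is biased for the
auxiliary outcome $\chi_t$, and it gains at most the size of that bias.
\end{rmk}

The following example proves the sharpness claim in Theorem~\ref{thm:main}(iii).

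\begin{exm}\label{ex:sharp}
Let $\bW=(X,Z)$ consist of two independent variables, each uniform on
$\{-1,1\}$. Let $T$ be binary with
\[
 e_1=\tfrac12(1+\rho XZ),\qquad \rho=1-2\eta .
\]
Let $\cP$ consist of all distributions with this design and
$Y\ind\bW\given T,X$. Then $\cQ=\sigma(X)$, and $\cP$ is rich for $\cQ$. Since
$\pi_t(X)=\pi_t(Z)=\frac12$, the weights $\alpha_t(Z)$ and $\alpha_t(X)$
coincide. Hence $Z$ balances $\cQ$, it is $\cP$-valid, and $D_t=0$. For
$\rho>0$, however, $T$ and $X$ are dependent given $Z$, because
$\ex[X\given T,Z]=(2T-1)\rho Z$.

Let $\Delta=\mu_1-\mu_0$ and $Y=(2T-1)X+\varepsilon$, with independent centered
noise of variance $\sigma^2\ge0$. Then $\tau=2X$, $b_0(Z)=b_1(Z)=\rho Z$ and
$\var(Y\given T,Z)=1-\rho^2+\sigma^2$. Consequently
\[
 \avar(\cQ)=4+4\sigma^2,\qquad \avar(Z)=4(1-\rho^2)+4\sigma^2 .
\]
The first inequality in \eqref{eq:sharp} is an equality, and so is the second
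when $\sigma=0$.

For $\rho>0$ no valid description is optimal for the ATE throughout this model.
Indeed, suppose that $\cZ$ were. Under $Y=X+\varepsilon$ we have $\tau=0$, so
\eqref{eq:main} forces $S=0$. Subtracting $\ex[S\given\cZ]$ from $S$ gives
$d_0=d_1=0$, which means that $\cQ\subseteq\cZ$. But then
$\avar(\cZ)\ge\avar(\cQ)>\avar(Z)$ under the first outcome distribution.
\end{exm}

A graphical model is in general not stable under reweighting, and its valid
descriptions include many that are not subsets. One may, for example, adjust for
different variables in different strata of a confounder. By
Corollary~\ref{cor:model} and Example~\ref{ex:rich}, none of them improves on the
optimal adjustment set for an adjusted mean. For discrete covariates the same is
true of every contrast.

\begin{thm}\label{thm:dag}
Let $\bW=(W^1,\dots,W^k)$ take values in a product of finite sets. Let
$\mathcal{D}$ be a directed acyclic graph on $(W^1,\dots,W^k,T,Y)$ in which $Y$
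has no children and is the only child of $T$. Let $\cP$ consist of all
distributions that factorize according to $\mathcal{D}$ and satisfy
Assumption~\ref{asm:basic}, and let $\bO$ be the parents of $Y$ other than $T$.
Then a description $\cZ$ is $\cP$-valid if and only if $T\ind\bO\given\cZ$ under
every $P\in\cP$. Consequently, for every contrast,
\[
 \avar(\bO;P)=\min\{\avar(\cZ;P):\cZ\text{ is $\cP$-valid}\},\qquad P\in\cP .
\]
\end{thm}

Here $\bO$ is the optimal adjustment set of \citet{henckel2022} and
\citet{rotnitzky2020}, who take the minimum over subsets of the covariates. In
Theorem~\ref{thm:dag} it is taken over all partitions of the covariate space.
Separation in $\mathcal{D}$ does not apply to such partitions, and the proof is
algebraic.

\section{Estimation under mean restrictions}\label{sec:mean}

Suppose next that the regressions $g_t$ are known to be $\cG$-measurable, while
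the variances $\sigma_t^2$ may depend on all of $\bW$. Such a model is typically
rich for $\cG$ but not for $\cQ$. By Proposition~\ref{prop:balance}, its valid
descriptions are then those that balance $\cG$ under every design. In this
section we add the following condition.

\begin{asm}\label{asm:bounded}
There are positive constants $\eta,v_-,v_+$, which may depend on $P$, such that
$e_t\ge\eta$ and $v_-\le\sigma_t^2\le v_+$ for all $t$.
\end{asm}

\subsection{The limits of valid adjustment}
Fix $t$. There is a bounded $\cG$-measurable $\lambda_t\ge0$, constructed in the
supplement, for which
\begin{equation}\label{eq:water}
 w_t=\max\{1,\lambda_t/\sigma_t^2\}\qquad\text{satisfies}\qquad
 \ex[I_tw_t\given\cG]=1 .
\end{equation}
By monotonicity in $\lambda_t$, this determines $w_t$ almost surely. Define
\[
 \lowV_t(\cG)=\var(g_t)+\ex[I_t\sigma_t^2w_t^2].
\]
To express that this is the right bound, we enlarge the covariate by a strong
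instrument. For $0<\delta<\frac12$, let $X$ be obtained by flipping $I_t$
independently with probability $\delta$, and let $U$ be an independent uniform
variable on $(0,1)$. Let $P_\delta$ be the law of $(T,(\bW,X,U),Y)$. Since
$Y\ind(X,U)\given T,\bW$, the enlargement changes none of $g_t$, $\sigma_t^2$,
$\cQ_P$, $\bV_t(\cQ_P)$ and $\lowV_t(\cG)$.

\begin{thm}\label{thm:water}
Let $\cG$ be $P$-OMS and let Assumption~\ref{asm:bounded} hold.
\begin{enumerate}
\item[(i)] Every description $\cZ$ that balances $\cG$ satisfies
$\bV_t(\cZ)\ge\lowV_t(\cG)$.
\item[(ii)] We have $\bV_t(\cG)=\lowV_t(\cG)$ if and only if $\sigma_t^2$ is
$\cG$-measurable.
\item[(iii)] The bound is sharp in the sense that
\[
 \lim_{\delta\to0}\ \inf\{\bV_t(\cZ;P_\delta):
 \cG\subseteq\cZ\subseteq\sigma(\bW,X,U)\}=\lowV_t(\cG).
\]
\end{enumerate}
\end{thm}

With $\cG=\cR_P$, part (i) bounds all $P$-OMS descriptions. Part (iii) qualifies
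the usual advice to discard instruments. Under heteroscedasticity they can be
used to move weight away from the noisy observations.

\begin{exm}\label{ex:instrument}
Let $W^1,W^2$ be independent and uniform on $\{0,1\}$, let $T$ be binary with
$e_1=0.1+0.8W^2$, and let $Y=(1+4W^1)\varepsilon$ with independent standard
normal noise. Then $\cR_P$ is trivial, $\cQ_P=\sigma(W^1)$, and
$\bV_1(\cR_P)=\bV_1(\cQ_P)=26$. The variable $Z=\one(W^1=W^2=0)$ uses the
instrument $W^2$. Its propensities are $1/10$ and $19/30$, so
\[
 \bV_1(Z)=\frac{10}{4}+\frac{25.9}{4}\Big(\frac{30}{19}\Big)^2\approx18.6 .
\]
For $\cG=\cR_P$ we find $\lambda_1=3$ and $\lowV_1(\cR_P)=8.5$.
\end{exm}

The description in the example is tailored to the variance function. The next
result shows that no single choice works for all variance functions, unless
there are no instruments to begin with.

\begin{thm}\label{thm:existence}
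Fix a description $\cG$, a level $t$, and any set of designs, each with
propensities bounded away from zero. Let $\cP$ consist of all distributions that
have one of these designs, satisfy Assumptions~\ref{asm:basic}
and~\ref{asm:bounded}, and make $\cG$ outcome mean sufficient. The following are
equivalent.
\begin{enumerate}
\item[(a)] One $\cP$-valid description minimizes $\bV_t(\,\cdot\,;P)$ over the
$\cP$-valid descriptions for all $P\in\cP$ simultaneously.
\item[(b)] Under every design in the set, $e_t=\pi_t(\cG)$.
\end{enumerate}
\end{thm}

\subsection{Precision weighting}
The constraint $w_t\ge1$ in \eqref{eq:water} arises because an adjustment weight
is the inverse of a probability. Other estimators are free of it. Put
$q_t=\ex[I_t/\sigma_t^2\given\cG]$ and
\begin{equation}\label{eq:eif}
 \psi_t^*=g_t-\mu_t+\frac{I_t(Y-g_t)}{\sigma_t^2q_t},\qquad
 \bV_t^*(\cG)=\ex[(\psi_t^*)^2]=\var(g_t)+\ex[1/q_t].
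\end{equation}
Theorem~\ref{thm:bounds} in the supplement identifies $\bV_t^*(\cG)$ as the
semiparametric efficiency bound when $\cG$ is known to be outcome mean
sufficient. The Cauchy--Schwarz inequality gives
$1=\ex[I_tw_t\given\cG]^2\le q_t\,\ex[I_t\sigma_t^2w_t^2\given\cG]$, with equality
exactly when $w_t=1/(\sigma_t^2q_t)$. Hence
\[
 \bV_t^*(\cG)\le\lowV_t(\cG),\qquad
 \text{with equality if and only if }\sigma_t^2q_t\le1 .
\]
In Example~\ref{ex:instrument} the efficiency bound is $50/13\approx3.8$.

The bound is attainable when $\cG=\sigma(\bX)$ for a known representation
$\bX=\phi(\bW)$. Split $n$ i.i.d.\ observations into a fixed number of folds of
nearly equal size. For each fold, use the other folds to compute an estimate
$\widehat h(\bX)$ of $g_t$, an estimate $\widehat v(\bW)$ of $\sigma_t^2$, and an
estimate $\widehat q(\bX)$ of
$q_{\widehat v}=\ex[I_t/\widehat v(\bW)\given\bX]$. Here and below, expectations
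and the $L^2(P)$-norm $\|\cdot\|$ treat the fitted functions as fixed. Let
$\widehat\mu_t^{\,*}$ be the sample mean of
\begin{equation}\label{eq:estimator}
 \widehat h(\bX)+\frac{I_t\,(Y-\widehat h(\bX))}{\widehat v(\bW)\,\widehat q(\bX)},
\end{equation}
where each observation uses the fits that exclude its own fold.

\begin{prop}\label{prop:estimator}
Let $\sigma(\bX)$ be $P$-OMS and let Assumption~\ref{asm:bounded} hold. Suppose
for each fold that $\widehat v$ and $\widehat q$ take values in a fixed compact
subset of $(0,\infty)$, that $\|\widehat h-g_t\|$, $\|\widehat v-\sigma_t^2\|$
and $\|\widehat q-q_{\widehat v}\|$ are $o_P(1)$, and that
$\|\widehat h-g_t\|\,\|\widehat q-q_{\widehat v}\|=o_P(n^{-1/2})$. Then
$\widehat\mu_t^{\,*}$ is asymptotically linear with influence function
$\psi_t^*$, and
\[
 \sqrt n\,(\widehat\mu_t^{\,*}-\mu_t)\xrightarrow{d}
 \mathrm{N}\big(0,\bV_t^*(\bX)\big).
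\]
\end{prop}

The rate condition involves only regressions on $\bX$. The one regression on the
full covariate, $\widehat v$, may converge arbitrarily slowly.

\section{Discussion}\label{sec:discussion}

In a rich outcome model, the minimal sufficient description is optimal for each
adjusted mean among all valid descriptions, whatever the designs are. Graphs and
conditional independence are thus not needed for this part of the theory. They
do matter for contrasts. There a valid description can gain by hiding effect
heterogeneity, and the largest possible gain is governed by overlap. Our results
leave the following questions open.

\textbf{Continuous graphical models}: For adjusted means our results hold on
arbitrary covariate spaces. For contrasts, the proof of Theorem~\ref{thm:dag}
uses finiteness, and we do not know whether it can be dropped.

\textbf{More than two treatments}: We do not claim that the constant $1-\eta$ in
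Theorem~\ref{thm:main}(iii) is sharp.

\textbf{The best description for a given design}: Theorem~\ref{thm:water} is
sharp as the instruments become strong. For a fixed design the bound need not be
attained, and we have no closed form for the infimum.

\textbf{Learned representations}: Proposition~\ref{prop:estimator} takes the
representation as known. Combining precision weighting with the DOPE procedure
of \citet{christgau2024} would require control of the representation error.

\clearpage
\appendix
\begin{center}
\textbf{Supplement to ``Efficient adjustment among all valid descriptions''}
\end{center}
\medskip
Section~\ref{sup:bounds} derives two efficiency bounds, and
Section~\ref{sup:proofs} proves the results of the main text.

\section{Efficiency bounds for mean sufficient and valid descriptions}
\label{sup:bounds}

\citet[Section~A]{christgau2024} computed the efficiency bound when a given
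representation is known to be outcome distribution sufficient. They left open
the cases where it is only mean sufficient or only valid. We compute both bounds
for the models defined by these restrictions, under boundedness conditions like
theirs.

Fix $\eta,C>0$ and a description $\cG$. Let $\cP_{\eta,C}$ consist of all
distributions with $|Y|\le C$ and $e_t\ge\eta$ for all $t$. Let
$\cP^{\mathrm{oms}}$ and $\cP^{\mathrm{val}}$ be the subsets on which $\cG$ is
$P$-OMS and $P$-valid, respectively. A \emph{path} is a curve $(P_\epsilon)$
through $P$ that is differentiable in quadratic mean, with score $s$. A
\emph{gradient} of a functional is a centered $\varphi\in L^2(P)$ such that the
derivative along every path in the model is $\ex[\varphi s]$. A gradient that is
itself a score is the efficient influence function, and its variance is the
efficiency bound \citep[Section~25.3]{vandervaart1998}.

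\begin{thm}\label{thm:bounds}
\textup{(i)} Let $P\in\cP^{\mathrm{oms}}$ have all $\sigma_t^2$ bounded away from
zero. The efficient influence function of $\Delta$ in $\cP^{\mathrm{oms}}$ is
$\sum_tc_t\psi_t^*$, with $\psi_t^*$ as in \eqref{eq:eif}. The efficiency bound
is $\var(\tau)+\sum_tc_t^2\,\ex[1/q_t]$.

\textup{(ii)} Let $P\in\cP^{\mathrm{val}}$ have all $e_t\ge\eta'$ for some
$\eta'>\eta$. Put $\zeta=(\psi_t(\bW)-\psi_t(\cG))_{t\in\bT}$ and
$\kappa=\ex[\zeta\,\psi_\Delta(\bW)]$, and suppose that $\Sigma=\var(\zeta)$ is
non-singular. The efficient influence function of $\Delta$ in
$\cP^{\mathrm{val}}$ is
$\psi^\circ=\psi_\Delta(\bW)-\kappa^\top\Sigma^{-1}\zeta$. The efficiency bound
is $\avar(\bW)-\kappa^\top\Sigma^{-1}\kappa$.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:bounds}}
We choose versions of all conditional moments that satisfy their almost sure
bounds everywhere.

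\emph{Gradients.} Fix $t$ and a description $\cZ$. For $P'\in\cP_{\eta,C}$, let
$\ex'$ be its expectation, and put $b=b_t(\cZ;P)$, $b'=b_t(\cZ;P')$ and
$d=b'-b$. Let $h$ be the $L^2$-distance between the square root densities of $P$
and $P'$, and let $\|\cdot\|_+$ be the norm of $L^2(P+P')$. By Cauchy--Schwarz,
\begin{equation}\label{eq:hellinger}
 |\ex'[f]-\ex[f]|\le\sqrt2\,h\,\|f\|_+
\end{equation}
for bounded $f$. For $f=I_td(Y-b)$ we have $\ex[f]=0$ and
$\ex'[f]=\ex'[I_td^2]\ge\eta\,\ex'[d^2]$. Hence
$\eta\,\ex'[d^2]\le2\sqrt2\,Ch\|d\|_+$. Exchanging $P$ and $P'$ and adding the two
bounds gives $\|d\|_+\le4\sqrt2\,Ch/\eta$.

Let $a$ be a bounded function of $(T,\bW)$ such that $\ex[a\given\cZ]=1$ and
$\ex'[a(Y-b')]=0$ for all $P'$ in the model considered. Then
$\varphi=b+a(Y-b)-\mu_t(\cZ;P)$ is bounded and centered under $P$, and
\[
 \mu_t(\cZ;P')-\mu_t(\cZ;P)-\ex'[\varphi]=\ex'[(1-a)d].
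\]
Since $\ex[(1-a)d]=0$, the right-hand side is $O(h^2)$ by \eqref{eq:hellinger}.
Along a path we have $h=O(\epsilon)$, and
$\ex_{P_\epsilon}[\varphi]/\epsilon\to\ex[\varphi s]$ because $\varphi$ is
bounded. So $\varphi$ is a gradient of $\mu_t(\cZ;\cdot)$.

The choice $a=\alpha_t(\cZ;P)$ shows that $\psi_t(\cZ)$ is a gradient of
$\mu_t(\cZ;\cdot)$ in $\cP_{\eta,C}$. In $\cP^{\mathrm{oms}}$ we may also take
$\cZ=\cG$ and $a=I_t/(\sigma_t^2q_t)$, since there $b'=b_t(\bW;P')$. Thus
$\psi_t^*$ is a gradient of $\mu_t$ in $\cP^{\mathrm{oms}}$.

(i) Let $N=\sum_tc_tI_t(Y-g_t)/(\sigma_t^2q_t)$, which is bounded and centered
given $(T,\bW)$. For small $|\epsilon|$, define $P_\epsilon$ by the density
$(1+\epsilon(\tau-\Delta))(1+\epsilon N)$ with respect to $P$. Under
$P_\epsilon$ the propensities $e_t$ are unchanged, and the regressions are
$g_t+\epsilon c_t/q_t$, which are $\cG$-measurable. This is therefore a path in
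$\cP^{\mathrm{oms}}$, and its score is $\tau-\Delta+N=\sum_tc_t\psi_t^*$. Finally,
$\ex[N^2]=\sum_tc_t^2\,\ex[I_t/(\sigma_t^2q_t^2)]=\sum_tc_t^2\,\ex[1/q_t]$.

(ii) The components of $\zeta$ are gradients of functionals that vanish on
$\cP^{\mathrm{val}}$. They are thus orthogonal to all scores, and $\psi^\circ$ is
a gradient of $\Delta$. For $(\epsilon,\beta)\in\real\times\real^{\bT}$ near
zero, put $u=1+\epsilon\psi^\circ+\beta^\top\zeta$. Since $\psi^\circ$ and $\zeta$
are bounded and $\eta'>\eta$, we have $u\cdot P\in\cP_{\eta,C}$. For any
description $\cZ$,
\[
 \mu_t(\cZ;u\cdot P)=\ex\Big[\ex[u\given\cZ]\,
 \frac{\ex[uI_tY\given\cZ]}{\ex[uI_t\given\cZ]}\Big].
\]
This is smooth in $(\epsilon,\beta)$, because the three conditional expectations
are affine with bounded coefficients and the denominator stays away from zero.
So $F(\epsilon,\beta)=(\mu_t(\bW;u\cdot P)-\mu_t(\cG;u\cdot P))_{t\in\bT}$ is
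smooth. At the origin, $F=0$, $\partial_\beta F=\Sigma$ and
$\partial_\epsilon F=\ex[\zeta\psi^\circ]=0$. The implicit function theorem gives
$\beta(\epsilon)=O(\epsilon^2)$ with $F(\epsilon,\beta(\epsilon))=0$. This is a
path in $\cP^{\mathrm{val}}$ with score $\psi^\circ$, whose variance is as stated.
\hfill\qedsymbol

\section{Auxiliary results and proofs}\label{sup:proofs}

Let $\xi_1,\dots,\xi_N$ be independent Bernoulli variables with success
probabilities $x=(x_1,\dots,x_N)$. For an event $B\in\sigma(\xi)$, the
probability $f_B(x)$ of $B$ is a polynomial with integer coefficients and of
degree at most one in each variable. It satisfies $f_B(\xi)=\one_B$. The next
lemma says that conditional independences can be combined when they hold for all
$x$.

\begin{lem}\label{lem:composition}
Let $E,F_1,F_2\subseteq C$ be events with $f_{E\cap F_i}f_C=f_Ef_{F_i}$ for
$i=1,2$. Then $f_{E\cap F_1\cap F_2}f_C=f_Ef_{F_1\cap F_2}$.
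\end{lem}

\begin{proof}
We may assume that $E,F_1,F_2$ are non-empty, so that their polynomials and $f_C$
are non-zero. In the unique factorization domain $\real[x]$, write $f_E=uh$ and
$f_C=vh$ with $u$ and $v$ coprime. The hypothesis becomes
$f_{E\cap F_i}v=uf_{F_i}$. Hence $f_{F_i}=vh_i$ and $f_{E\cap F_i}=uh_i$ for some
non-zero polynomials $h_i$.

Let $J$ be the set of indices of the variables that occur in $u$ or $v$. The
products $uh,vh,uh_i,vh_i$ are non-zero and of degree at most one in each
variable. So $h,h_1,h_2$ contain no variable indexed by $J$. Evaluating at $\xi$
gives
\[
 C=\{v(\xi_J)\ne0\}\cap\{h(\xi_{J^c})\ne0\}.
\]
For $x\in(0,1)^N$, the vectors $\xi_J$ and $\xi_{J^c}$ are therefore independent
given $C$. Within $C$, the event $E$ coincides with $\{u(\xi_J)\ne0\}$, and
$F_1\cap F_2$ coincides with $\{(h_1h_2)(\xi_{J^c})\ne0\}$. These two events are
thus independent given $C$. This proves the identity on $(0,1)^N$, and hence as
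an identity of polynomials.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:balance}}
Write $\alpha=\alpha_t(\cZ)$.

(i) For $G\in\cG$ we have $\ex[I_t\one_G\given\cZ]=\pi_t(\cZ)\pr(G\given\cZ)$, so
$\ex[\alpha\one_G]=\pr(G)$.

(ii) Balance gives $\ex[\alpha|g_t|]=\ex|g_t|<\infty$. By \eqref{eq:ipw} and
balance again, $\mu_t(\cZ)=\ex[\alpha g_t]=\mu_t$.

(iii) The weight $\alpha$ depends only on the design. Validity and
\eqref{eq:ipw} therefore give $\ex[\alpha g]=\ex[g]$ for all
$g\in\mathcal{B}_t(P)$. Apply richness with $a=\alpha$.

(iv) Let $B\in\cZ$ and $u=(1+\one_B)/(1+\pr(B))$. Let $g\in\mathcal{B}_t(P)$ be
the regression under $P'$. Reweighting $P'$ by the $\cZ$-measurable density $u$
changes neither $g$ nor $\pi_t(\cZ)$. Validity under $u\cdot P'$ thus gives
$\ex[u\alpha g]=\ex[ug]$. Together with $\ex[\alpha g]=\ex[g]$, this yields
$\ex[\one_B\alpha g]=\ex[\one_Bg]$. Now apply richness with
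$a=\one_B\alpha+\one_{B^c}$. It gives $\ex[\one_B\alpha\one_G]=\pr(B\cap G)$ for
all $G\in\cG$. Since $B\in\cZ$ was arbitrary,
$\ex[I_t\one_G\given\cZ]=\pi_t(\cZ)\pr(G\given\cZ)$. \hfill\qedsymbol

\subsection{Proof of Lemma~\ref{lem:omission}}
The equality $\mu_t(\cZ)=\mu_t$ follows as in
Proposition~\ref{prop:balance}(ii). Write $\alpha=\alpha_t(\cZ)$, $f=g_t-\mu_t$
and $m=b_t(\cZ)-\mu_t$, so that $f=m+d_t$ and $S=m+\alpha d_t$. Balance gives
\begin{equation}\label{eq:secondmoment}
 \ex[\alpha f^2]=\ex[f^2]=\var(g_t)<\infty .
\end{equation}
The probability measure $\alpha\cdot P$ agrees with $P$ on $\cZ$. By
\eqref{eq:ipw}, $m$ is the conditional expectation of $f$ given $\cZ$ under this
measure. Hence $\alpha md_t$ is integrable with mean zero, and
\[
 \ex[\alpha f^2]=\ex[m^2]+\ex[\alpha d_t^2],\qquad
 \ex[S^2]=\ex[m^2]+\ex[\alpha^2d_t^2].
\]
All terms in the first equation are finite, so
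\begin{equation}\label{eq:signal}
 \ex[S^2]=\ex[\alpha f^2]+\ex[\alpha(\alpha-1)d_t^2].
\end{equation}
With \eqref{eq:secondmoment} this proves the formula. The factor
$\alpha(\alpha-1)$ is positive on $\{T=t\}$ and zero elsewhere. So
$H_t(\cZ)\ge0$, with equality exactly when $\ex[I_td_t^2]=\ex[e_td_t^2]=0$. By
positivity this means $d_t=0$. \hfill\qedsymbol

\subsection{Proof of Theorem~\ref{thm:main}}
Write $\alpha=\alpha_t(\cZ)$ and $\beta=\alpha_t(\cG)$. Since
$\alpha\beta=\alpha/\pi_t(\cG)$, balance gives
\[
 \ex[\alpha\beta\given\cG]=\frac1{\pi_t(\cG)}=\ex[\beta^2\given\cG]<\infty .
\]
All terms in the identity $\alpha^2+\beta^2=(\alpha-\beta)^2+2\alpha\beta$ are
non-negative. Conditioning it on $\cG$ therefore yields
\[
 \ex[\alpha^2\given\cG]=\ex[\beta^2\given\cG]+\ex[(\alpha-\beta)^2\given\cG].
\]
Multiply by $\sigma_t^2$ and take expectations to get
$\ex[\alpha^2\sigma_t^2]=\ex[\beta^2\sigma_t^2]+D_t$. For a $P$-OMS description
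all $d_t$ vanish, so that $S=\tau-\Delta$ and $H_\Delta=0$. In particular
$H_\Delta(\cG)=0$, and \eqref{eq:main} follows from \eqref{eq:decomp}.

(i) Combine \eqref{eq:main} for $\Delta=\mu_t$ with Lemma~\ref{lem:omission};
both use level $t$ only. If $\sigma_t^2>0$, positivity shows that $D_t=0$ is
equivalent to $\pi_t(\cZ)=\pi_t(\cG)$.

For the remaining parts, put $p_t=\pi_t(\cZ)$ and
\[
 S_t=\sum_{s\in\bT}c_sb_s(\cZ)-\Delta+\frac{c_td_t}{p_t}.
\]
These variables are measurable with respect to $\cZ\vee\cR_P$, and
\begin{equation}\label{eq:St}
 S=\sum_{t\in\bT}I_tS_t,\qquad \tau-\Delta=\sum_{t\in\bT}p_tS_t .
\end{equation}

(ii) The first claim was shown above. If $\tau$ is constant, then
$H_\Delta(\cZ)=\ex[S^2]\ge0$. If $T\ind\cR_P\given\cZ$, then
$\pi_t(\cZ\vee\cR_P)=p_t$. By \eqref{eq:St} and Jensen's inequality,
\[
 \ex[S^2]=\ex\Big[\sum_tp_tS_t^2\Big]\ge\ex[(\tau-\Delta)^2].
\]

(iii) Put $\omega=\sum_tp_t^2/e_t$. By \eqref{eq:St} and Cauchy--Schwarz,
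\[
 (\tau-\Delta)^2\le\omega\sum_te_tS_t^2=\omega\,\ex[S^2\given\bW].
\]
As $\tau$ is $\cG$-measurable, it follows that
\begin{equation}\label{eq:omega}
 \ex[S^2]\ge\ex\big[(\tau-\Delta)^2\,\ex[\omega^{-1}\given\cG]\big].
\end{equation}
Since $\omega\le1/\eta$, the first bound follows.

Now let $\bT=\{0,1\}$ and put $r=e_0/p_0+e_1/p_1-1$. We have
$e_t/p_t=\ex[\alpha_t(\cZ)\given\bW]$, so balance at both levels gives
$\ex[r\given\cG]=1$. Using $e_0+e_1=p_0+p_1=1$, we also find
\[
 r=\frac{e_0p_1}{p_0}+\frac{e_1p_0}{p_1}
  =\frac{e_0e_1}{p_0p_1}\,\omega\ \ge\ 4\eta(1-\eta)\,\omega ,
\]
because $e_0e_1\ge\eta(1-\eta)$ and $p_0p_1\le\frac14$. By Jensen's inequality,
\[
 \ex[\omega^{-1}\given\cG]\ge4\eta(1-\eta)\,\ex[r^{-1}\given\cG]
 \ge4\eta(1-\eta).
\]
Insert this in \eqref{eq:omega} and use $1-4\eta(1-\eta)=(1-2\eta)^2$ to obtain
the bound on $H_\Delta(\cZ)$. The inequalities \eqref{eq:sharp} now follow from
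\eqref{eq:main} and $\var(\tau)\le\avar(\cG)$. Sharpness was shown in
Example~\ref{ex:sharp}. \hfill\qedsymbol

\subsection{Proofs of Corollaries~\ref{cor:model} and~\ref{cor:fixed} and of
\eqref{eq:imbalance}}
For Corollary~\ref{cor:model}, note that $\cQ$ is $\cP$-ODS and hence
$\cP$-valid. By Proposition~\ref{prop:balance}(iii), every $\cP$-valid
description balances $\cQ_P$ in the first case and $\cQ$ in the second. So
Theorem~\ref{thm:main} applies. Under stability,
Proposition~\ref{prop:balance}(iv) gives $T\ind\cQ\given\cZ$. As
$\cR_P\subseteq\cQ$, the claims about $\avar$ follow from
Theorem~\ref{thm:main}(ii).

The hypothesis of Corollary~\ref{cor:fixed} says that $Y$ has the same law under
$\alpha_t(\cZ)\cdot P$ and $\alpha_t(\bW)\cdot P$. In terms of characteristic
functions,
\[
 \ex[\alpha_t(\cZ)\exp(isg_t)]\,\ex[\exp(is\varepsilon)]
 =\ex[\exp(isg_t)]\,\ex[\exp(is\varepsilon)],\qquad s\in\real .
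\]
We cancel the common factor on a dense set and extend by continuity. Thus $g_t$
has the same law under $\alpha_t(\cZ)\cdot P$ and $P$, which means that $\cZ$
balances $\sigma(g_t)$ at level $t$. Since $\sigma_t^2$ is constant,
Theorem~\ref{thm:main}(i) applies with $\cG=\sigma(g_t)$.

In Remark~\ref{rmk:imbalance} the weights $\alpha$ and $\beta=\alpha_t(\cG)$ are
bounded. Hence $\ex[\alpha f^2]<\infty$, and the derivation of \eqref{eq:signal}
holds without balance. It gives
$H_t(\cZ)=\ex[(\alpha-1)f^2]+\ex[\alpha(\alpha-1)d_t^2]$. Moreover,
\[
 \ex[(\alpha^2-\beta^2)\sigma_t^2]
 =D_t+2\,\ex[(\alpha-\beta)\beta\sigma_t^2]
 =D_t+2\,\ex\big[(\alpha-1)\sigma_t^2/\pi_t(\cG)\big].
\]
Adding the two identities and using \eqref{eq:decomp} proves
\eqref{eq:imbalance}. \hfill\qedsymbol

\subsection{Proof of Theorem~\ref{thm:dag}}
The description $\sigma(\bO)$ is $\cP$-ODS. So the conditional independence
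implies validity by Proposition~\ref{prop:balance}(i,ii), and it implies
$\avar(\cZ)\ge\avar(\bO)$ by Theorem~\ref{thm:main}(ii). It remains to derive the
conditional independence from validity.

Let $\cZ$ be $\cP$-valid. It is generated by a partition of $\mathbb{W}$ into
non-empty cells $z$. Let $\bA$ be the parents of $T$, which may overlap with
$\bO$. We write $a$ and $o$ for the events $\{\bA=a\}$ and $\{\bO=o\}$.

\emph{Step 1: A polynomial parametrization.} Order the values of each $W^j$.
Introduce an independent Bernoulli variable for each $j$, each configuration of
the parents of $W^j$, and each value of $W^j$ except the last. Proceeding in a
topological order, let $W^j$ be the first value whose Bernoulli variable, for the
realized parent configuration, equals one. If there is none, let $W^j$ be the
last value. As the success probabilities $x$ range over $[0,1]^N$, this produces
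exactly the covariate distributions in the model. For $x\in(0,1)^N$ every point
of $\mathbb{W}$ has positive probability.

Fix $x^*\in(0,1)^N$ with coordinates that are algebraically independent over
$\mathbb{Q}$. A polynomial with integer coefficients that vanishes at $x^*$ is
then identically zero.

\emph{Step 2: Varying the treatment mechanism.} Let $\bW$ have the distribution
given by $x^*$, and fix $t$ and $o$. Every function $e(\bA)$ with values in
$(0,1)$ is the propensity $e_t$ of some member of $\cP$ with this covariate
distribution. The model is rich for $\sigma(\bO)$ by Example~\ref{ex:rich}, so
$\cZ$ balances $\sigma(\bO)$. Explicitly,
\[
 \sum_z\frac{\sum_ae(a)\,\pr(a,o,z)}{\sum_ae(a)\,\pr(a\given z)}=\pr(o)
 \qquad\text{for all such }e .
\]
Merge the cells that have the same conditional distribution of $\bA$, and call
the resulting unions \emph{classes}. For a class $C$, define the linear forms
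\[
 \ell_C(e)=\sum_ae(a)\,\pr(a\given C),\qquad
 \gamma_C(e)=\sum_ae(a)\,\pr(a,o,C).
\]
Then $\sum_C\gamma_C/\ell_C=\pr(o)$ on an open set. Clearing denominators gives a
polynomial identity in $e$, which shows that $\ell_C$ divides
$\gamma_C\prod_{C'\ne C}\ell_{C'}$. The forms $\ell_C$ are distinct and equal one
at $e\equiv1$, so no two are proportional. Hence $\ell_C$ divides $\gamma_C$.
Evaluating at $e\equiv1$ shows that $\gamma_C=\pr(o,C)\,\ell_C$. This is the first
of the identities
\begin{equation}\label{eq:pairwise}
 \pr(a,o,C)\,\pr(C)=\pr(a,C)\,\pr(o,C),\qquad
 \pr(a,z)\,\pr(C)=\pr(a,C)\,\pr(z).
\end{equation}
The second holds for all cells $z\subseteq C$ by the definition of the classes.
Both are polynomial identities in $x$ with integer coefficients. They hold at
$x^*$, and therefore for all $x$.

\emph{Step 3: Composition.} Fix $a$, $o$ and a cell $z\subseteq C$. By
\eqref{eq:pairwise}, Lemma~\ref{lem:composition} applies with $E=a\cap C$,
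$F_1=o\cap C$ and $F_2=z$. It gives the polynomial identity
\[
 \pr(a,o,z)\,\pr(C)=\pr(a,C)\,\pr(o,z).
\]
Multiply by $\pr(z)$, use the second identity in \eqref{eq:pairwise}, and cancel
the non-zero polynomial $\pr(C)$. We obtain
$\pr(a,o,z)\,\pr(z)=\pr(a,z)\,\pr(o,z)$ for all $x\in[0,1]^N$. Thus
$\bA\ind\bO\given\cZ$ under every $P\in\cP$. Since $e_t$ is a function of $\bA$,
\[
 \pr(T=t\given\bO,\cZ)=\ex[e_t\given\bO,\cZ]=\ex[e_t\given\cZ]=\pi_t(\cZ)
\]
for every $t$, that is, $T\ind\bO\given\cZ$. \hfill\qedsymbol

\subsection{Proof of Theorem~\ref{thm:water}}
We drop the index $t$ from $I_t,\sigma_t,\lambda_t,w_t$ and write
$\pi=\pi_t(\cG)$, so that $\eta\le\pi\le1-\eta$. Using a regular conditional
distribution of $(I,\sigma^2)$ given $\cG$, define
$\Lambda(\ell)=\ex[I\max\{1,\ell/\sigma^2\}\given\cG]$ for $\ell\ge0$. This
function is continuous and non-decreasing, with $\Lambda(0)=\pi<1$ and
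$\Lambda(v_+/\eta)\ge1$. So the infimum $\lambda$ of the rational $\ell$ with
$\Lambda(\ell)\ge1$ is $\cG$-measurable and satisfies \eqref{eq:water}. Moreover,
$1\le w\le M$ with $M=v_+/(\eta v_-)$.

(i) Put $a=1/\pi_t(\cZ)\in[1,1/\eta]$. We have
$\sigma^2w=\lambda+(\sigma^2-\lambda)_+$, and $w=1$ wherever $\sigma^2>\lambda$.
Hence
\[
 \sigma^2a^2=\sigma^2w^2+\sigma^2(a-w)^2+2\lambda(a-w)
 +2(\sigma^2-\lambda)_+(a-1).
\]
The last term is non-negative, and $\ex[I\lambda(a-w)]=0$ by balance and
\eqref{eq:water}. With \eqref{eq:decomp} and Lemma~\ref{lem:omission} we conclude
that
\begin{equation}\label{eq:gap}
 \bV_t(\cZ)\ge\lowV_t(\cG)+\ex[I\sigma^2(a-w)^2].
\end{equation}

(ii) If $\sigma^2$ is $\cG$-measurable, then so is $w$, and \eqref{eq:water}
gives $w=1/\pi$. Thus $\lowV_t(\cG)=\bV_t(\cG)$. Conversely, this equality and
\eqref{eq:gap} for $\cZ=\cG$ give $w=1/\pi>1$. Then $\sigma^2=\lambda\pi$ is
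$\cG$-measurable.

(iii) Under $P_\delta$ all propensities are at least $\delta\eta$, so (i) shows
that the infimum is at least $\lowV_t(\cG)$. For the converse, fix $\epsilon>0$
and choose a partition $B_1,\dots,B_k\in\sigma(\bW)$ such that $w$ varies by at
most $\epsilon$ on each part. Put
\[
 r_j=\ex[I\one_{B_j}\given\cG],\qquad s_j=\ex[Iw\one_{B_j}\given\cG],\qquad
 \rho_j=\frac{s_j-r_j}{1-\pi}.
\]
The $\rho_j$ are non-negative, and they sum to one by \eqref{eq:water}. Define a
label $J$ as follows. On $\{X=1\}\cap B_j$ let $J=j$. On $\{X=0\}$ let $J$ be the
smallest $j$ with $U\le\rho_1+\dots+\rho_j$. Let $\cZ=\cG\vee\sigma(J)$.

With $\theta=(1-\delta)I+\delta(1-I)$ we have
$\pr(J=j\given T,\bW)=\theta\one_{B_j}+(1-\theta)\rho_j$ under $P_\delta$. As
$\delta\to0$, it follows that almost surely
\begin{align*}
 \pr(J=j\given\cG)&\longrightarrow r_j+(1-\pi)\rho_j=s_j,\\
 \pr(T=t,J=j\given\cG)&=(1-\delta)r_j+\delta\pi\rho_j\longrightarrow r_j .
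\end{align*}
Furthermore, $\pr(B_j\given\cG)\le r_j/\eta$ and $\rho_j\le(M-1)r_j/\eta$, so
$\pr(J=j\given\cG)\le Mr_j/\eta$. In particular, $r_j>0$ almost surely on
$\{J=j\}$ and on $B_j$. On $\{J=j\}$ the inverse propensity $1/\pi_t(\cZ)$ equals
\[
 a_j^\delta=\frac{\pr(J=j\given\cG)}{\pr(T=t,J=j\given\cG)}\le\frac{2M}{\eta},
\]
and $a_j^\delta\to s_j/r_j$. We set both ratios to zero where $r_j=0$. Since
$\cZ$ is $P_\delta$-OMS, \eqref{eq:decomp} and dominated convergence give
\begin{align*}
 \bV_t(\cZ;P_\delta)-\var(g_t)
 &=\sum_{j=1}^k\ex\big[(a_j^\delta)^2I\sigma^2
   \big((1-\delta)\one_{B_j}+\delta\rho_j\big)\big]\\
 &\longrightarrow\sum_{j=1}^k\ex\big[(s_j/r_j)^2I\sigma^2\one_{B_j}\big].
\end{align*}
On $B_j$ we have $s_j/r_j\le w+\epsilon$, so the limit is at most
$\ex[I\sigma^2(w+\epsilon)^2]$. Let $\epsilon\to0$. \hfill\qedsymbol

\subsection{Proof of Theorem~\ref{thm:existence}}
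Let $\varepsilon$ be standard normal and independent of $(T,\bW)$. The outcomes
$Y=\one_G+\varepsilon$ with $G\in\cG$ show that $\cP$ is rich for $\cG$ at every
$P$. Hence every $\cP$-valid description balances $\cG$. The descriptions $\cG$
and $\sigma(\bW)$ are $\cP$-valid.

Assume (b), and let $\cZ$ be $\cP$-valid. As $e_t$ is $\cG$-measurable,
\[
 \ex[1/\pi_t(\cZ)]=\ex[\alpha_t(\cZ)/e_t]=\ex[1/e_t]<\infty .
\]
Since $\pi_t(\cZ)=\ex[e_t\given\cZ]$, strict convexity forces
$\pi_t(\cZ)=e_t=\pi_t(\cG)$. By \eqref{eq:decomp} and Lemma~\ref{lem:omission},
$\bV_t(\cZ)=\bV_t(\cG)+H_t(\cZ)\ge\bV_t(\cG)$. So (a) holds with $\cG$.

Assume that (a) holds with $\cZ$, and fix a design. For the outcome
$Y=\varepsilon$, the equality case of Theorem~\ref{thm:main}(i) gives
$\pi_t(\cZ)=\pi_t(\cG)$, which is a property of the design. If
$e_t\ne\pi_t(\cG)$ with positive probability, then $B=\{e_t>\pi_t(\cG)\}$ has
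positive probability. For $Y=(\one_B+\epsilon)^{1/2}\varepsilon$ with
$\epsilon>0$, \eqref{eq:decomp} then gives
\[
 \bV_t(\cZ)-\bV_t(\bW)
 =\ex\big[e_t(\one_B+\epsilon)\big(\pi_t(\cG)^{-2}-e_t^{-2}\big)\big].
\]
This is positive for small $\epsilon$, which contradicts (a). \hfill\qedsymbol

\subsection{Proof of Proposition~\ref{prop:estimator}}
We follow the cross-fitting argument of \citet{chernozhukov2018}. Fix a fold and
condition on the others. Put $a=I_t/(\sigma_t^2q_t)$ and
$\widehat a=I_t/(\widehat v\,\widehat q)$, both of which are uniformly bounded.
Since $\|q_{\widehat v}-q_t\|\le\|1/\widehat v-1/\sigma_t^2\|=o_P(1)$, we have
$\|\widehat a-a\|=o_P(1)$. The difference between \eqref{eq:estimator} and
$\mu_t+\psi_t^*$ is
\[
 R=(1-\widehat a)(\widehat h-g_t)+(\widehat a-a)(Y-g_t).
\]
As $\sigma_t^2$ is bounded, $\|R\|=o_P(1)$. The second term of $R$ has mean zero.
In the first term, $\widehat h-g_t$ is a function of $\bX$, so
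\[
 \ex[R]=\ex\big[(1-q_{\widehat v}/\widehat q\,)(\widehat h-g_t)\big]
 =o_P(n^{-1/2})
\]
by Cauchy--Schwarz. By the conditional Chebyshev inequality, the mean of $R$ over
the fold is $o_P(n^{-1/2})$. Summing over the folds gives asymptotic linearity,
and the central limit theorem completes the proof. \hfill\qedsymbol

\end{document}
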